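\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\sssec}{\subsubsection{}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fsub}{f_{\on{sub}}}

\title{Subregular Inverse Hamiltonian Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the simple Lie algebras for which there is an inverse Hamiltonian reduction from the principal W-algebra to the subregular one. Such reductions are known in types $A$ and $B$. We prove that in every other type, and at every noncritical level, there are none. The proof bounds the poles of a hypothetical reduction and deduces that the group of the subregular Kleinian singularity is cyclic.
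\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\subsection{Motivation}

\sssec
Let $\fg$ be a complex simple Lie algebra of rank $r$, and let $k \neq -h^\vee$. Quantum Hamiltonian reduction attaches a conformal vertex algebra $\cW^k(\fg,f)$ to each nilpotent $f \in \fg$; see \cite{FF} and \cite{KW}. For $f=0$ this is the affine vertex algebra $V^k(\fg)$. For $f$ principal we denote it by $\cW^k(\fg)$.

\sssec
For $\mathfrak{sl}_2$, Semikhatov \cite{Sem} and Adamovi\'c \cite{Ad} found that the reduction can be undone by adjoining free fields. There is a conformal embedding
$$
V^k(\mathfrak{sl}_2) \longrightarrow \cW^k(\mathfrak{sl}_2) \otimes \Pi,
$$
where $\Pi$ is the half-lattice vertex algebra. Restriction along it produces relaxed highest weight modules and Whittaker modules out of Virasoro modules. A recent variant, adapted to opers, is given by Raimondo in \cite{Rai}.

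\sssec
This has been expected to be a general phenomenon (see the discussions in \cite{Feh2}, \cite{FFFN}, and \cite{BN}). Whenever the orbit of $f'$ lies in the closure of the orbit of $f$, one looks for an \emph{inverse Hamiltonian reduction}
$$
\cW^k(\fg,f') \longrightarrow \cW^k(\fg,f) \otimes \Pi^{\otimes i} \otimes (\beta\gamma)^{\otimes j},
$$
where $2(i+j)$ is the difference between the dimensions of the two orbits.

In type $A$, such maps were constructed in \cite{AKR}, \cite{ACG}, \cite{Feh1}, \cite{Feh2}, and \cite{FFFN}. Butson and Nair \cite{BN} obtained them for all pairs of comparable orbits in type $A$ at generic level. Families in other classical types appear in \cite{FN} and \cite{FKN}.

\sssec
The only orbit immediately below the principal orbit is the subregular one, and it has codimension two. So the first step in reconstructing the other W-algebras from $\cW^k(\fg)$ would be a map
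$$
\cW^k(\fg,\fsub) \longrightarrow \cW^k(\fg) \otimes \Pi.
$$
This map is known in type $A$ by Fehily \cite{Feh1}, and in type $B$ by Fasquel and Nakatsuka \cite{FN}. The purpose of this paper is to settle the remaining types.

\sssec
The closest negative results that we know in the literature are Premet's disproof of the Gelfand--Kirillov conjecture \cite{Pre} and the non-rationality theorem of \cite{CKPR} on which it rests. These exclude birational maps. An inverse reduction, however, only provides an \'etale map of unknown degree
$$
(\fg/\!/G) \times T^*\mathbb{G}_m \longrightarrow \mathbb{A}^{r+2},
$$
and controlling such maps is a problem of the same kind as the Jacobian conjecture.

We get around this by using a structure that the map of varieties does not see: although $\cW^k(\fg)$ has a Poisson-commutative associated variety, none of its nonconstant fields commutes with itself.

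\subsection{Main Results}

\sssec
Let $S$ be the Slodowy slice at $\fsub$, let $\fc = \fg/\!/G$, and let $\chi : S \to \fc$ be the adjoint quotient map. Write $\T = T^*\mathbb{G}_m$. The associated varieties of $\cW^k(\fg,\fsub)$, $\cW^k(\fg)$, and $\Pi$ are $S$, $\fc$, and $\T$ respectively. The algebra $\Pi$ has a standard two-parameter family of conformal vectors $\omega_{a,b}$, recalled in Subsection \ref{Free Fields}.

\begin{defn} \label{inverse reduction}
A subregular inverse reduction at level $k$ is a homomorphism of vertex algebras
$$
\varphi : \cW^k(\fg,\fsub) \longrightarrow \cW^k(\fg) \otimes \Pi
$$
with the following properties.
\begin{enumerate}
\item It is conformal, where $\Pi$ is equipped with $\omega_{a,b}$ for some $a,b \in \C$.
\item If $\Phi : \fc \times \T \to S$ is the induced map of associated varieties, then $\chi \circ \Phi$ is dominant.
\end{enumerate}
\end{defn}

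\sssec
Condition (2) asks that the Casimir functions stay algebraically independent in the classical limit. It holds whenever $\Phi$ is dominant, and in particular whenever $\varphi$ quantizes an open immersion, as in \cite{BN}. We do not assume that $\Phi$ is birational, or that the image of $\varphi$ is cut out by screening operators, or that any generator is sent to an exponential field.

\begin{prop} \label{known} \cite{Ad}, \cite{Feh1}, \cite{FN}
If $\fg$ has type $A$ or $B$, there is a subregular inverse reduction at every level $k \neq -h^\vee$.
\end{prop}

The embeddings in these references arise by bosonizing the Wakimoto realization. They satisfy (2) because, for that realization, $\chi \circ \Phi$ is the quotient map from the Cartan subalgebra to $\fc$. We prove the converse.

\begin{thm} \label{Main Theorem}
Let $\fg$ have type $C_n$ $(n \geq 3)$, $D_n$ $(n \geq 4)$, $E_6$, $E_7$, $E_8$, $F_4$, or $G_2$. Then there is no subregular inverse reduction at any level $k \neq -h^\vee$.
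\end{thm}

\sssec
The $\beta\gamma$ system, with any of its standard conformal vectors, embeds conformally in $\Pi$ by \cite{FMS}, and the induced map of associated varieties is an open immersion. So the theorem also holds with $\beta\gamma$ in place of $\Pi$.

\begin{cor}
Let $k \neq -h^\vee$. A subregular inverse reduction at level $k$ exists if and only if $\fg$ has type $A$ or $B$, that is, if and only if the subregular singularity of the nilpotent cone of $\fg$ is a cyclic quotient.
\end{cor}

In particular, outside types $A$ and $B$, no chain of inverse reductions between adjacent orbits can start from $\cW^k(\fg)$. The algebraic input to the proof is a form, with coefficients, of the following statement.

\begin{prop} \label{no commutative}
For every simple $\fg$ and every $k \neq -h^\vee$, the only commutative vertex subalgebra of $\cW^k(\fg)$ is $\C$.
\end{prop}

\begin{rem}
The proof uses both conditions of Definition \ref{inverse reduction}, and it uses $k \neq -h^\vee$. We make no claim about homomorphisms that violate (1) or (2), about the critical level, or about finite W-algebras.
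\end{rem}

\subsection{The Structure of the Paper}

\sssec
Section \ref{Main Characters} collects the standard facts that we need about W-algebras, the subregular slice, and free fields.

\sssec
In Section \ref{Central Fiber}, we suppose that $\varphi$ exists and determine $\Phi$ over the single point $0 \in \fc$.

\sssec
In Section \ref{Self-Commuting}, we prove two lemmas on differential polynomials that Poisson-commute with themselves, and we deduce Proposition \ref{no commutative}.

\sssec
In Section \ref{Pole Bound}, we use these lemmas to extend a bound on poles from the central fiber to all of $\varphi$. The method of varying a filtration and studying commuting leading forms goes back to Dixmier's work \cite{Dix} on the Weyl algebra.

\sssec
In Section \ref{Cyclicity}, the pole bound allows us to complete $\Phi$ to a finite cover of $S$ whose central fiber is explicit. We then apply a connectedness theorem to the square of this cover, in the manner of Fulton--Hansen \cite{FH} and Gaffney--Lazarsfeld \cite{GL}, and obtain Theorem \ref{Main Theorem}.

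\section{Main Characters} \label{Main Characters}

\subsection{The Subregular Slice}
In this subsection, we recall the associated varieties of the two W-algebras.

\sssec
For a vertex algebra $V$, let $R_V = V/V_{(-2)}V$ be Zhu's Poisson algebra, and write $\bar{x} \in R_V$ for the class of $x \in V$. The product and bracket are induced by $x_{(-1)}x'$ and $x_{(0)}x'$. The associated variety of $V$ is $\on{Spec} R_V$. W-algebras will always carry the conformal vector attached to the Dynkin grading, and \emph{weight} will mean conformal weight.

\begin{prop} \cite{KW}, \cite{DK}
The vertex algebra $\cW^k(\fg,f)$ is strongly generated by finitely many homogeneous elements of positive weight. The weights are integers if $f$ is even. Its Poisson algebra is the ring of functions on the Slodowy slice at $f$, graded by half of the Kazhdan grading, so that the bracket has weight $-1$.
\end{prop}

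\begin{prop} \label{slice} \cite{Slo}, \cite{GG}
The subregular slice $S$ is an affine space of dimension $r+2$, and the following hold.
\begin{enumerate}
\item The map $\chi : S \to \fc$ is flat, and $\C[\fc] \subset \C[S]$ is a graded, Poisson-central subalgebra.
\item The open set $S^{\on{reg}}$ of regular elements has complement of codimension at least two, and contains the general fiber of $\chi$. On $S^{\on{reg}}$ the map $\chi$ is smooth, and the Poisson bivector spans $\Lambda^2 \ker (d\chi)$.
\item There is a graded isomorphism
$$
S_0 = \chi^{-1}(0) \simeq \C^2/\Gamma,
$$
where $\Gamma \subset SL_2(\C)$ is finite and the coordinates $u,v$ on $\C^2$ have weight $\frac{1}{2}$.
\item The singularity $S_0$ has the same type as $\fg$ when $\fg$ is simply laced. For $B_n$, $C_n$, $F_4$, $G_2$, it has type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ respectively.
\end{enumerate}
\end{prop}

\sssec
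Thus the types in Theorem \ref{Main Theorem} are exactly those for which $\Gamma$ is not cyclic. In these types $\fsub$ is distinguished, hence even, and $-1 \in \Gamma$. Note also that $\Gamma$ acts freely on $\C^2 \setminus 0$.

\subsection{Free Fields} \label{Free Fields}
In this subsection, we fix our conventions for $\Pi$ and for the Heisenberg algebra.

\sssec
Equip $\C c \oplus \C h$ with the form $(c,c) = (h,h) = 0$, $(c,h) = 1$. The vertex algebra $\Pi$ is the extension of the corresponding Heisenberg algebra by the exponentials $p^m = e^{mc}$, $m \in \Z$. We have
$$
[h_\lambda h] = [p_\lambda p] = 0, \qquad [h_\lambda p] = p, \qquad \partial p = c_{(-1)}p.
$$
The standard conformal vectors are
$$
\omega_{a,b} = c_{(-1)}h - a\,\partial h + b\,\partial c, \qquad a,b \in \C.
$$
With respect to $\omega_{a,b}$, the fields $c$ and $h$ have weight $1$, and $p$ has weight $a$. Furthermore,
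$$
R_\Pi = \C[\T] = \C[h,p^{\pm 1}], \qquad \{h,p\} = p.
$$

\sssec
Let $\ft \subset \fg$ be a Cartan subalgebra, and let $H$ be its Heisenberg vertex algebra at a nonzero level. It is generated by orthonormal coordinates $J_1,\dots,J_r$, with $[J_i {}_\lambda J_j] = \delta_{ij}\lambda$.

The creation operators commute with each other. Hence $H \otimes \Pi$ is identified, as a vector space with translation operator, with the commutative differential algebra
$$
\cP = \C[p^{\pm 1}][\partial^j h, \ \partial^j c, \ \partial^j J_i \ : \ j \geq 0, \ 1 \leq i \leq r], \qquad \partial p = cp.
$$
This algebra is a domain. The Weyl group acts on it through the $J_i$.

\sssec
To a monomial of $\cP$ we attach four integers:
\begin{itemize}
\item its \emph{charge} $m$, which is the exponent of $p$;
\item the number $n$ of factors of the form $\partial^j h$;
\item the number $w$ of factors of the form $\partial^j J_i$;
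\item the total number $d$ of derivatives, where $c = \partial p/p$ counts as one derivative.
\end{itemize}
Its weight is $am + n + w + d$. The translation operator preserves $m$, $n$, and $w$. The \emph{derivative-free part} of an element is its component with $d=0$. This is also its class in $R_{H \otimes \Pi} = \C[\ft \times \T]$.

We write $\cP^0 \subset \cP$ for the subalgebra $w=0$, and $\xi^0$ for the component of $\xi \in \cP$ in $\cP^0$.

\sssec
There are two Poisson $\lambda$-brackets on $\cP$. On the differential generators $h,p,J_i$, their only nonzero values, up to skew-symmetry, are
$$
\{h_\lambda p\}_\Pi = p \qquad \text{and} \qquad \{J_i {}_\lambda J_i\}_H = \lambda
$$
respectively.

\begin{lem} \label{Wick}
For $\xi,\eta \in \cP$, the product $\xi_{(j)}\eta$ in $H \otimes \Pi$ is a finite sum over contractions, with the following properties.
\begin{enumerate}
\item The term without contractions is $\xi\eta$ for $j=-1$, and is zero for $j \geq 0$.
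\item A contraction in $\Pi$ lowers $n$ by one and preserves $m$ and $w$. A contraction in $H$ lowers $w$ by two and preserves $m$ and $n$.
\item The terms of $[\xi_\lambda \eta]$ with exactly one contraction are $\{\xi_\lambda \eta\}_\Pi$ and $\{\xi_\lambda \eta\}_H$.
\end{enumerate}
\end{lem}

\begin{proof}
This is Wick's theorem. Since $(c,c) = (h,h) = 0$, every contraction in $\Pi$ pairs one factor $\partial^j h$ with either a derivative of $c$ or an exponential.
\end{proof}

\subsection{The Miura Map}

\begin{prop} \cite{FF}, \cite{Ara}
For $k \neq -h^\vee$, there is an embedding $\cW^k(\fg) \subset H$ with the following properties. The conformal vector is $\frac{1}{2}\sum_i J_i^2$ plus a linear combination of the $\partial J_i$. There are homogeneous strong generators $W_1,\dots,W_r$ of $\cW^k(\fg)$ whose derivative-free parts are basic Weyl-invariant polynomials $P_1,\dots,P_r$ on $\ft$.
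\end{prop}

From now on we regard $\cW^k(\fg) \otimes \Pi$ as a subspace of $\cP$.

\begin{lem} \label{invariance}
For every nonzero element of $\cW^k(\fg)$, the component with the largest value of $w$ is Weyl-invariant.
\end{lem}

\begin{proof}
By homogeneity, this component of $W_i$ is $P_i$. By Lemma \ref{Wick}, the top component of a normally ordered monomial in the $\partial^j W_i$ is the same monomial in the $\partial^j P_i$. The $\partial^j P_i$ are algebraically independent, because $\ft \to \fc$ is generically \'etale. So there is no cancellation among the top components of distinct ordered monomials, and the top component of any element is a polynomial in the $\partial^j P_i$.
\end{proof}

\section{The Central Fiber} \label{Central Fiber}

In this section and in Sections \ref{Pole Bound} and \ref{Cyclicity}, we assume that $\Gamma$ is not cyclic and that $\varphi$ is a subregular inverse reduction. We write $V = \cW^k(\fg,\fsub)$.

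\subsection{The Classical Limit is \'Etale}

\sssec
We first normalize the parameter $a$. Suppose that $a \neq 0$. Since $V$ has integral weights, the image of $\varphi$ only involves charges $m$ with $am \in \Z$. On the subalgebra of $\Pi$ spanned by these charges, the substitution
$$
c \mapsto ac, \qquad h \mapsto h/a, \qquad p^m \mapsto p^{am}
$$
defines an embedding into $\Pi$. It preserves $d$ and sends $\omega_{a,b}$ to $\omega_{1,ab}$. Composing $\varphi$ with it preserves both conditions of Definition \ref{inverse reduction}. So we may assume that $a \in \{0,1\}$.

\begin{prop} \label{etale}
The map $\Phi^*$ restricts to a graded automorphism of $\C[\fc]$, and $\Phi$ is \'etale.
\end{prop}

\begin{proof}
By condition (2), a general point of $\fc \times \T$ maps into $S^{\on{reg}}$. The map $\Phi$ is Poisson. So at such a point, $d\Phi$ carries the tangent plane of $\T$ isomorphically onto $\ker(d\chi)$. It follows that $\chi \circ \Phi$ is constant along $\T$. Thus $\Phi^*$ induces an injective graded endomorphism of $\C[\fc]$, which is bijective because the weight spaces are finite dimensional.

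Choose homogeneous coordinates $\chi_1,\dots,\chi_r$ on $\fc$, use their pullbacks as coordinates on the source, and put $d\chi = d\chi_1 \wedge \dots \wedge d\chi_r$. Let $\on{vol}_S$ be a constant volume form on $S$. On $S^{\on{reg}}$, the contraction of $\on{vol}_S$ with the Poisson bivector is a unit multiple of $d\chi$. By Proposition \ref{slice}(2), this unit is constant. After rescaling $\on{vol}_S$, we obtain the known Jacobian formula (cf. \cite{DSV})
$$
d\chi \wedge dF \wedge dF' = \{F,F'\} \on{vol}_S, \qquad F,F' \in \C[S].
$$
The same formula holds on $\fc \times \T$ with the volume form $d\chi \wedge dh \wedge dp/p$. Taking $F,F'$ with $\Phi^*\{F,F'\} \neq 0$, we find that
$$
\Phi^*\on{vol}_S = d\chi \wedge dh \wedge \frac{dp}{p}.
$$
This form vanishes nowhere, so $\Phi$ is \'etale.
\end{proof}

\subsection{The Normal Form over the Origin}

\sssec
By Proposition \ref{etale}, $\Phi$ restricts to an \'etale map
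$$
\Phi_0 : \T \longrightarrow S_0.
$$
Since $\T$ is smooth, $\Phi_0$ avoids the singular point $0 \in S_0$. If $a=0$, every function of positive weight on $\T$ vanishes along $h=0$, so $\Phi_0$ would meet $0$. Therefore
$$
a = 1.
$$
We put $y = h/p$, which has weight zero.

\begin{prop} \label{normal form}
After a linear change of the coordinates $u,v$, every homogeneous $F \in \C[u,v]^\Gamma$ of weight $\Delta$ satisfies
$$
\Phi_0^* F = p^{\Delta} F(1,y).
$$
\end{prop}

\begin{proof}
The line $\{p=1\} \subset \T$ is simply connected. So the restriction of $\Phi_0$ to it lifts along the finite \'etale cover $\C^2 \setminus 0 \to S_0 \setminus 0$. The lift is a pair of polynomials $(u_1(y), u_2(y))$ without common zeros. By homogeneity,
$$
\Phi_0^* F = p^\Delta F(u_1(y),u_2(y)).
$$
Putting $p = \tau^2$, the map $(\tau,y) \mapsto (\tau u_1(y), \tau u_2(y))$ covers $\Phi_0$, and so it is \'etale for $\tau \neq 0$. Hence $u_1u_2' - u_2u_1'$ has no zeros.

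It follows that $[u_1 : u_2] : \mathbb{P}^1 \to \mathbb{P}^1$ is nonconstant and unramified away from $\infty$. If $e$ is its degree, the Riemann--Hurwitz formula gives $2e-2 \leq e-1$, so $e=1$. Thus $u_1,u_2$ form a basis of the polynomials of degree at most one, and we may change this basis to $1,y$.
\end{proof}

\sssec \label{central bound}
We record two consequences. Let $x \in V$ have weight $\Delta$. The component of $\varphi(x)$ with $d=w=0$ is $\Phi_0^*\bar{x}$. Since $\bar{x}|_{S_0}$ is a form of degree $2\Delta$ in $u,v$, every monomial in this component has charge $m \geq -\Delta$.

Next, the image of $(0,1)$ in $S_0$ is not the origin. So we may fix a homogeneous element
$$
x_* \in V, \qquad \text{of weight } \Delta_* > 0,
$$
whose class does not vanish at this point. Then the monomial $h^{2\Delta_*}p^{-\Delta_*}$ occurs in $\varphi(x_*)$ with nonzero coefficient.

\section{Self-Commuting Differential Polynomials} \label{Self-Commuting}

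\subsection{The Heisenberg Bracket}

\sssec
For a differential polynomial $\xi$ and a differential variable $q$, put
$$
D_q(\xi) = \sum_{j \geq 0} \frac{\partial \xi}{\partial q^{(j)}} \, \partial^j, \qquad q^{(j)} = \partial^j q,
$$
and let $D_q(\xi)^*$ denote its formal adjoint. By the master formula for Poisson vertex algebras \cite{BDK}, the equation $\{\xi_\lambda \xi\}_H = 0$ is equivalent to the operator identity
\begin{equation} \label{H identity}
\sum_{i=1}^r D_{J_i}(\xi) \circ \partial \circ D_{J_i}(\xi)^* = 0.
\end{equation}
This has many solutions when $r \geq 2$, such as $J_1 + \sqrt{-1}J_2$. Weyl invariance excludes them.

\begin{lem} \label{H lemma}
If $\xi \in \cP$ is Weyl-invariant and $\{\xi_\lambda \xi\}_H = 0$, then $\xi \in \cP^0$.
\end{lem}

\begin{proof}
Let $s_1,\dots,s_r$ be the simple reflections, and let $\ft_i \subset \ft$ be the fixed space of $s_{i+1},\dots,s_r$. It has dimension $i$, and the invariant form is nondegenerate on it. Choose the orthonormal coordinates so that
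$$
\ft_i = \{J_{i+1} = \dots = J_r = 0\}.
$$
Let $\xi_i$ be obtained from $\xi$ by setting $J_{i+1},\dots,J_r$ and their derivatives to zero. Thus $\xi_0 = \xi^0$ and $\xi_r = \xi$.

The group generated by $s_{i+1},\dots,s_r$ fixes $J_1,\dots,J_i$, and has no nonzero invariant in the span of $J_{i+1},\dots,J_r$. So $\xi$ has no term of degree one in $J_{i+1},\dots,J_r$ and their derivatives. Therefore, when we set these variables to zero in \eqref{H identity}, the last $r-i$ summands vanish. We obtain
\begin{equation} \label{restricted identity}
\sum_{j=1}^i D_{J_j}(\xi_i) \circ \partial \circ D_{J_j}(\xi_i)^* = 0.
\end{equation}

We now show by induction on $i$ that $\xi_i = \xi^0$. Suppose that $\xi_{i-1} = \xi^0$ and that $\eta = \xi_i - \xi^0$ is nonzero. Equation \eqref{restricted identity} also holds for $\eta$. Grade by the degree in $J_i$ and its derivatives, and let $\eta_e$ be the lowest component of $\eta$. Its degree $e$ is positive, by the inductive hypothesis.

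The summands with $j<i$ have degree at least $2e$. So the component of \eqref{restricted identity} of degree $2e-2$ reads
$$
D_{J_i}(\eta_e) \circ \partial \circ D_{J_i}(\eta_e)^* = 0.
$$
Differential operators over a domain form a domain. Hence $D_{J_i}(\eta_e) = 0$, which contradicts $e>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{no commutative}]
Let $x \in \cW^k(\fg)$ be nonzero with $[x_\lambda x] = 0$, and let $\xi$ be its component with the largest value of $w$. By Lemma \ref{Wick} we have $\{\xi_\lambda \xi\}_H = 0$, and by Lemma \ref{invariance} the element $\xi$ is Weyl-invariant. Lemma \ref{H lemma} shows that $w=0$, so $x$ is a scalar.
\end{proof}

\subsection{The Half-Lattice Bracket}

\sssec
The algebra $\cP^0$ is the algebra of differential polynomials in $y = h/p$ and $p$, with $p$ inverted. We have
$$
\{y_\lambda p\}_\Pi = 1, \qquad \{y_\lambda y\}_\Pi = \{p_\lambda p\}_\Pi = 0.
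$$
So for $\xi \in \cP^0$, the equation $\{\xi_\lambda \xi\}_\Pi = 0$ is equivalent to
\begin{equation} \label{Pi identity}
D_p(\xi) \circ D_y(\xi)^* = D_y(\xi) \circ D_p(\xi)^*.
\end{equation}

\sssec
Let $L = ch - \partial h \in \cP^0$. Then $\{L_\lambda h\}_\Pi = (\partial + \lambda)h$ and $\{L_\lambda p\}_\Pi = (\partial + \lambda)p$, and therefore $\{L_\lambda y\}_\Pi = \partial y$.

For $j \geq 1$, let $\ell_j$ be the coefficient of $\lambda^{j+1}/(j+1)!$ in $\{L_\lambda \,\cdot\,\}_\Pi$. This is a derivation of $\cP^0$. It kills $y^{(i)}$ for $i \leq j$ and $p^{(i)}$ for $i<j$, and it satisfies
\begin{equation} \label{ell}
\ell_j\big(y^{(j+1)}\big) = (j+1)! \; y^{(1)}, \qquad \ell_j\big(p^{(j)}\big) = (j+1)! \; p.
\end{equation}

\begin{lem} \label{Pi lemma}
Let $\xi \in \cP^0$ satisfy $\{\xi_\lambda \xi\}_\Pi = 0$ and $\ell_j \xi = 0$ for all $j \geq 1$. Suppose that the derivative-free part of $\xi$ is $p^\Delta F(y)$, with $\Delta > 0$ and $F \neq 0$. Then $\xi = p^\Delta F(y)$.
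\end{lem}

\begin{proof}
Let $o_y$ and $o_p$ be the orders of $D_y(\xi)$ and $D_p(\xi)$, where the zero operator has order $-\infty$. The hypothesis on the derivative-free part gives $o_p \geq 0$. If $o_y \geq 0$, then comparing leading coefficients in \eqref{Pi identity} gives
\begin{equation} \label{parity}
o_y \equiv o_p \pmod 2.
\end{equation}

Let $N = \max(o_y - 1, o_p)$, and suppose that $N \geq 1$. By \eqref{ell}, the equation $\ell_N \xi = 0$ reads
$$
y^{(1)} \frac{\partial \xi}{\partial y^{(N+1)}} + p \, \frac{\partial \xi}{\partial p^{(N)}} = 0.
$$
One of the two partial derivatives is nonzero by the choice of $N$, and so both are. Then $o_y = N+1$ and $o_p = N$, which contradicts \eqref{parity}.

Hence $o_p = 0$ and $o_y \leq 1$, and \eqref{parity} excludes $o_y = 1$. So $\xi$ involves no derivatives.
\end{proof}

\section{The Pole Bound} \label{Pole Bound}

The goal of this section is to extend the bound of \ref{central bound} to all the monomials of $\varphi(x)$.

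\subsection{Symbols}

\sssec
For real numbers $t,s>0$, define the degree of a monomial of $\cP$ by
$$
\deg_{t,s} = tn + (t-1)m + sw.
$$
The translation operator preserves this degree. By Lemma \ref{Wick}, a contraction in $\Pi$ lowers it by $t$, and a contraction in $H$ lowers it by $2s$.

The \emph{excess} of a monomial of weight $\Delta = m+n+w+d$ is
\begin{equation} \label{excess}
E(t,s) = \deg_{t,s} - (1+t)\Delta = -(m+\Delta) - t(d+w) + sw.
\end{equation}

\sssec
Fix a finite set of homogeneous strong generators of $V$ of positive weight. Let $\mathcal{M}$ be the finite set of monomials that occur in their images under $\varphi$.

\begin{defn}
A pair $(t,s)$ of positive real numbers is admissible if every monomial in $\mathcal{M}$ has $E(t,s) \leq 0$.
\end{defn}

\sssec
Let $(t,s)$ be admissible. By strong generation and Lemma \ref{Wick}, for every $x \in V$ of weight $\Delta$, all the monomials of $\varphi(x)$ have degree at most $(1+t)\Delta$. We define the \emph{symbol}
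$$
\sigma(x) \in \cP
$$
to be the component of $\varphi(x)$ of degree exactly $(1+t)\Delta$. It may be zero. For homogeneous $x$ and $x'$, we have
$$
\sigma(x_{(-1)}x') = \sigma(x)\sigma(x').
$$

\begin{lem} \label{symbols}
Let $(t,s)$ be admissible, let $x \in V$ be homogeneous, and let $\xi = \sigma(x)$.
\begin{enumerate}
\item The element $\xi$ is Weyl-invariant.
\item If $2s<t$, then $\{\xi_\lambda \xi\}_H = 0$.
\item If $2s=t$, then $\{\xi^0 {}_\lambda \xi^0\}_\Pi = 0$.
\item We have $\ell_j \xi^0 = 0$ for all $j \geq 1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the weight of $x$.

For (1), expand $\varphi(x)$ in the monomial basis of $\Pi$, with coefficients in $\cW^k(\fg)$. Since $s>0$, a coefficient can contribute to $\xi$ only through its component with the largest value of $w$. Now apply Lemma \ref{invariance}.

For (2) and (3), let $j \geq 0$. The element $x_{(j)}x$ has weight at most $2\Delta-1$. So its image under $\varphi$ has degree at most
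$$
2(1+t)\Delta - (1+t).
$$
Since $\min(t,2s) < 1+t$, the component of $[\varphi(x)_\lambda \varphi(x)]$ of degree $2(1+t)\Delta - \min(t,2s)$ vanishes. By Lemma \ref{Wick}, this component is $\{\xi_\lambda \xi\}_H$ when $2s<t$, which proves (2). When $2s=t$, it is
$$
\{\xi_\lambda \xi\}_\Pi + \{\xi_\lambda \xi\}_H.
$$
By (1), the element $\xi$ has no component with $w=1$. So the second summand has no component with $w=0$, and taking that component proves (3).

For (4), let $\omega$ be the conformal vector of $V$. For $j \geq 1$, the element $\omega_{(j+1)}x$ has weight less than $\Delta$. Hence $\varphi(\omega)_{(j+1)}\varphi(x)$ has no component of degree $(1+t)\Delta$. On the other hand,
$$
\varphi(\omega) = L + \tfrac{1}{2}\sum_i J_i^2 + b\,\partial c + (\text{a linear combination of the } \partial J_i).
$$
The four summands have degrees $t$, $2s$, $0$, and $s$. The first and third contract only in $\Pi$, and the other two contract only in $H$. So the component in question comes from single contractions of the first two summands with $\xi$. Both preserve $w$, and the second kills $\cP^0$. The part with $w=0$ is therefore $\ell_j \xi^0$.
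\end{proof}

\begin{lem} \label{no derivatives}
If $(t,t/2)$ is admissible, then $\sigma(x)^0$ is derivative-free for every homogeneous $x \in V$ of positive weight.
\end{lem}

\begin{proof}
If the derivative-free part of $\sigma(x)^0$ is nonzero, this follows from Lemmas \ref{symbols} and \ref{Pi lemma}. This case includes $x_*$, because the monomial $h^{2\Delta_*}p^{-\Delta_*}$ has excess zero.

Now suppose that the derivative-free part of $\sigma(x)^0$ vanishes, and let $\Delta$ be the weight of $x$. Using normally ordered powers, form the homogeneous element $x' = x_*^{\Delta} + x^{\Delta_*}$. Then
$$
\sigma(x')^0 = \big(\sigma(x_*)^0\big)^{\Delta} + \big(\sigma(x)^0\big)^{\Delta_*}.
$$
The first case applies to $x'$. So $(\sigma(x)^0)^{\Delta_*}$ is derivative-free, while its derivative-free part is zero. Since $\cP$ is a domain, $\sigma(x)^0 = 0$.
\end{proof}

\subsection{Varying the Filtration}

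\begin{thm} \label{pole theorem}
For every $x \in V$ of weight $\Delta$, all the monomials of $\varphi(x)$ have charge $m \geq -\Delta$.
\end{thm}

\begin{proof}
Charge is additive under normally ordered products and is preserved by $\partial$. So it suffices to treat the monomials in $\mathcal{M}$.

By \ref{central bound}, those with $d=w=0$ satisfy the bound. By \eqref{excess}, their excess is nonpositive for all $(t,s)$. Let $\mathcal{M}' \subset \mathcal{M}$ consist of the monomials with $d+w>0$, and suppose that one of them has $m+\Delta<0$.

Along the ray $s=t/2$, we have
$$
E(t,t/2) = -(m+\Delta) - t\left(d + \frac{w}{2}\right).
$$
The maximum of these functions over $\mathcal{M}'$ is continuous, is positive at $t=0$, and tends to $-\infty$. So it vanishes at some $t_0>0$. The pair $(t_0,t_0/2)$ is admissible, and the set $\mathcal{M}'' \subset \mathcal{M}'$ of monomials with $E(t_0,t_0/2)=0$ is nonempty. These monomials occur in the symbols of the generators. By Lemma \ref{no derivatives}, all of them have $w>0$.

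We now move off the ray. Put
$$
\theta = \min_{\mathcal{M}''} \frac{w}{d+w} \in (0,1], \qquad t = t_0 - \theta\varepsilon, \qquad s = \frac{t_0}{2} - \varepsilon,
$$
where $\varepsilon>0$ is small. A monomial in $\mathcal{M}''$ now has excess
$$
\varepsilon\big(\theta(d+w) - w\big) \leq 0,
$$
with equality for at least one of them. The other monomials in $\mathcal{M}'$ still have negative excess. So $(t,s)$ is admissible, and the symbol of some generator does not lie in $\cP^0$.

But $2s = t_0 - 2\varepsilon < t$. By Lemma \ref{symbols}, this symbol is Weyl-invariant and commutes with itself under the Heisenberg bracket. This contradicts Lemma \ref{H lemma}.
\end{proof}

\section{Cyclicity} \label{Cyclicity}

\subsection{A Finite Cover}
In this subsection, we extend $\Phi$ to a finite morphism.

\sssec
Let $A = \C[S]$. By Proposition \ref{etale}, we may regard $A$ as a graded Poisson subalgebra of $\C[\fc][h,p^{\pm 1}]$ that contains $\C[\fc]$. Put
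$$
A' = A[p,h], \qquad Y = \on{Spec} A' \subset S \times \mathbb{A}^2.
$$
The domain $A'$ is generated by finitely many elements of positive weight, so $Y$ is an irreducible cone. Its open subset $\{p \neq 0\}$ is $\fc \times \T$. Hence $\dim Y = r+2$, and the projection
$$
\pi : Y \longrightarrow S
$$
extends $\Phi$. Let $Y_0 = \pi^{-1}(S_0)$.

\begin{lem} \label{finite}
The function $h$ vanishes at every point of $Y_0$ where $p$ vanishes. The morphism $\pi$ is finite.
\end{lem}

\begin{proof}
By Theorem \ref{pole theorem}, the element $p^{\Delta_*}\bar{x}_*$ lies in $\C[\fc][h,p]$. It is homogeneous of weight $2\Delta_*$, and by \ref{central bound} its coefficient of $h^{2\Delta_*}$ is nonzero. Evaluating it at a point of $Y$ where $\chi = 0$ and $p=0$ gives $h=0$.

Since $\Phi_0$ avoids the origin, $p$ vanishes on $\pi^{-1}(0)$, and hence so does $h$. So $\pi^{-1}(0)$ is the vertex of $Y$, and $\pi$ is finite by the graded Nakayama lemma.
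\end{proof}

\subsection{The Central Fiber of the Cover}
We must rule out components of $Y_0$ that lie inside $\{p=0\}$. For this we use a standard property of valuations in residue characteristic zero. We write valuations with the opposite sign, as degree functions.

\begin{lem} \label{derivations}
Let $K$ be a field with a discrete degree function $\delta$ of residue characteristic zero. Let $K'/K$ be a finite extension, and extend $\delta$ to $K'$. If a derivation $D : K \to K'$ satisfies $\delta(D\alpha) \leq \delta(\alpha) + e$ for all $\alpha \in K$, then its unique extension to $K'$ satisfies the same inequality.
\end{lem}

\begin{proof}
The derivation is continuous, so we may complete both fields. It then suffices to treat unramified and totally ramified extensions.

An unramified extension is generated by a unit $\zeta$ whose minimal polynomial $Q$ has integral coefficients and irreducible separable reduction. Then $Q'(\zeta)$ is a unit, and $D\zeta = -Q^D(\zeta)/Q'(\zeta)$ has degree at most $e$. Here $Q^D$ is obtained by applying $D$ to the coefficients.

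A totally ramified extension of degree $N$ is tame. So it is generated by an element $\zeta$ such that $\varpi = \zeta^N$ is a uniformizer of the smaller field. Then $D\zeta/\zeta = D\varpi/(N\varpi)$ has degree at most $e$.

In both cases, an element written in the power basis satisfies $\delta(\sum \alpha_i\zeta^i) = \max_i \delta(\alpha_i\zeta^i)$. The claim follows from the Leibniz rule.
\end{proof}

\sssec
Consider the finite morphism
$$
\nu : \C^2 \longrightarrow S_0 \times \mathbb{A}^2, \qquad (u,v) \longmapsto \big(\Gamma \cdot (u,v), \ p = u^2, \ h = uv\big).
$$
By Proposition \ref{normal form}, it maps $\{u \neq 0\}$ onto $Y_0 \cap \{p \neq 0\}$.

\begin{prop} \label{cover fiber}
As a set, $Y_0 = \nu(\C^2)$.
\end{prop}

\begin{proof}
Let $K \subset K'$ be the fraction fields of $A \subset A'$. Filter $A \otimes_{\C[\fc]} \C(\fc)$ by the $\C(\fc)$-spans of the elements of $A$ of weight at most $j$. Since $\chi$ is flat, $A$ is a graded free $\C[\fc]$-module. So the associated graded ring is the domain $\C(\fc) \otimes \C[S_0]$, and the filtration defines a discrete degree function $\delta$ on $K$.

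An element $\alpha \in A$ of weight $j$ has $\delta(\alpha) \leq j$, with equality exactly when $\alpha|_{S_0} \neq 0$. The Poisson bracket is $\C(\fc)$-linear and has weight $-1$. Hence
\begin{equation} \label{bracket bound}
\delta(\{\alpha,\beta\}) \leq \delta(\alpha) + \delta(\beta) - 1
\end{equation}
for $\alpha,\beta \in K$.

Extend $\delta$ to $K'$ in any way. Applying Lemma \ref{derivations} in each variable in turn shows that \eqref{bracket bound} holds on $K'$. Since $\{h,p\} = p$, we conclude that $\delta(h) \geq 1$.

Let
$$
h^N + \alpha_1h^{N-1} + \dots + \alpha_N = 0
$$
be the minimal equation of $h$ over $K$. Since $h$ is homogeneous and integral over the normal ring $A$, each $\alpha_i$ lies in $A$ and has weight $i$. The inequality $\delta(h) \geq 1$ holds for every extension of $\delta$. So in a splitting field, every root of this equation has degree at least $1$. Thus $\delta(\alpha_N) \geq N$, which means that
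$$
\alpha_N|_{S_0} \neq 0.
$$

The subset $Y_0 \subset Y$ is cut out by $r$ equations, so each of its irreducible components has dimension at least two. Since $\pi$ is finite, each component maps onto $S_0$. If $p$ vanished on a component, then so would $h$, by Lemma \ref{finite}, and $\alpha_N$ would vanish on $S_0$. Hence $Y_0$ is the closure of $Y_0 \cap \{p \neq 0\}$, and this closure is $\nu(\C^2)$.
\end{proof}

\subsection{Connectedness}
In this subsection, we finish the proof of Theorem \ref{Main Theorem}.

\begin{prop} \label{connectedness} \cite[Theorem 3.3.3]{Laz}
The intersection of an irreducible projective variety $X \subset \mathbb{P}^N$ with a linear subspace of codimension less than $\dim X$ is connected.
\end{prop}

\sssec
Consider the closed subset
$$
Z = Y_0 \underset{S_0}{\times} Y_0 \subset Y \times Y.
$$
Since $S$ is an affine space, $Z$ is cut out by $2r+2$ homogeneous equations of positive weight. Namely, $r+2$ equations say that the two points have the same image in $S$, and $r$ equations say that this image lies in $S_0$.

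The variety $\on{Proj}(A' \otimes A')$ is irreducible of dimension $2r+3$. Suitable powers of our equations are linear forms in a projective embedding of it. By Proposition \ref{connectedness}, the complement of the vertex in $Z$ is connected.

\begin{proof}[Proof of Theorem \ref{Main Theorem}]
By Proposition \ref{cover fiber}, $Z$ is the union of the closed subsets
$$
Z_\gamma = \{(\nu(z),\nu(\gamma z)) : z \in \C^2\}, \qquad \gamma \in \Gamma.
$$
Let $\Gamma_1 \subset \Gamma$ be the stabilizer of the line $\{u=0\}$. It contains $-1$. It acts faithfully on this line, so it is cyclic, and therefore $\Gamma_1 \neq \Gamma$.

We claim that if $\gamma \in \Gamma_1$ and $Z_\gamma$ meets $Z_{\gamma'}$ away from the vertex, then $\gamma' \in \Gamma_1$. Suppose that
$$
\nu(z) = \nu(z'), \qquad \nu(\gamma z) = \nu(\gamma' z'),
$$
with $z$ and $z'$ nonzero.

If $u(z)=0$, then also $u(\gamma z)=0$. Comparing the values of $p$ gives $u(z') = u(\gamma' z') = 0$. Thus $\gamma'$ preserves the line $\{u=0\}$.

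If $u(z) \neq 0$, then also $u(\gamma z) \neq 0$. On $\{u \neq 0\}$, the functions $u^2$ and $uv$ determine a point up to sign. So $z' = \pm z$ and $\gamma' z' = \pm\gamma z$. Since $\Gamma$ acts freely on $\C^2 \setminus 0$, we get $\gamma' = \pm\gamma \in \Gamma_1$.

This proves the claim. It follows that
$$
\bigcup_{\gamma \in \Gamma_1} Z_\gamma \qquad \text{and} \qquad \bigcup_{\gamma \notin \Gamma_1} Z_\gamma
$$
are two closed surfaces that cover $Z$ and meet only at the vertex. This contradicts the connectedness established above. So $\varphi$ does not exist.
\end{proof}

\begin{thebibliography}{CKPR}

\bibitem[Ad]{Ad} D. Adamovi\'c, \emph{Realizations of simple affine vertex algebras and their modules: the cases $\widehat{sl(2)}$ and $\widehat{osp(1,2)}$}, Comm. Math. Phys. 366 (2019).

\bibitem[ACG]{ACG} D. Adamovi\'c, T. Creutzig, and N. Genra, \emph{Relaxed and logarithmic modules of $\widehat{\mathfrak{sl}_3}$}, Math. Ann. 389 (2024).

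\bibitem[AKR]{AKR} D. Adamovi\'c, K. Kawasetsu, and D. Ridout, \emph{A realisation of the Bershadsky--Polyakov algebras and their relaxed modules}, Lett. Math. Phys. 111 (2021).

\bibitem[Ara]{Ara} T. Arakawa, \emph{Introduction to W-algebras and their representation theory}, in Perspectives in Lie Theory, Springer INdAM Series 19 (2017).

\bibitem[BDK]{BDK} A. Barakat, A. De Sole, and V. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. 4 (2009).

\bibitem[BN]{BN} D. Butson and S. Nair, \emph{Inverse Hamiltonian reduction for affine W-algebras of type A}, preprint (2025).

\bibitem[CKPR]{CKPR} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u{\i}, V. Popov, and Z. Reichstein, \emph{Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos. Math. 147 (2011).

\bibitem[DSV]{DSV} P. Damianou, H. Sabourin, and P. Vanhaecke, \emph{Transverse Poisson structures to adjoint orbits in semisimple Lie algebras}, Pacific J. Math. 232 (2007).

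\bibitem[DK]{DK} A. De Sole and V. Kac, \emph{Finite vs affine W-algebras}, Jpn. J. Math. 1 (2006).

\bibitem[Dix]{Dix} J. Dixmier, \emph{Sur les alg\`ebres de Weyl}, Bull. Soc. Math. France 96 (1968).

\bibitem[FFFN]{FFFN} J. Fasquel, Z. Fehily, E. Fursman, and S. Nakatsuka, \emph{Connecting affine W-algebras: a case study on $\mathfrak{sl}_4$}, preprint (2024).

\bibitem[FKN]{FKN} J. Fasquel, V. Kovalchuk, and S. Nakatsuka, \emph{On Virasoro-type reductions and inverse Hamiltonian reductions for W-algebras and $W_\infty$-algebras}, preprint (2024).

\bibitem[FN]{FN} J. Fasquel and S. Nakatsuka, \emph{Orthosymplectic Feigin--Semikhatov duality}, preprint (2023).

\bibitem[Feh1]{Feh1} Z. Fehily, \emph{Subregular W-algebras of type A}, Commun. Contemp. Math. 25 (2023).

\bibitem[Feh2]{Feh2} Z. Fehily, \emph{Inverse reduction for hook-type W-algebras}, Comm. Math. Phys. 405 (2024).

\bibitem[FF]{FF} B. Feigin and E. Frenkel, \emph{Quantization of the Drinfeld--Sokolov reduction}, Phys. Lett. B 246 (1990).

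\bibitem[FMS]{FMS} D. Friedan, E. Martinec, and S. Shenker, \emph{Conformal invariance, supersymmetry and string theory}, Nuclear Phys. B 271 (1986).

\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. 110 (1979).

\bibitem[GL]{GL} T. Gaffney and R. Lazarsfeld, \emph{On the ramification of branched coverings of $\mathbb{P}^n$}, Invent. Math. 59 (1980).

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, \emph{Quantization of Slodowy slices}, Int. Math. Res. Not. (2002).

\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004).

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer (2004).

\bibitem[Pre]{Pre} A. Premet, \emph{Modular Lie algebras and the Gelfand--Kirillov conjecture}, Invent. Math. 181 (2010).

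\bibitem[Rai]{Rai} A. Raimondo, \emph{Generalized Wakimoto modules and opers: $\mathfrak{sl}_2$}, arXiv:2612.45538.

\bibitem[Sem]{Sem} A. Semikhatov, \emph{Inverting the Hamiltonian reduction in string theory}, preprint (1994).

\bibitem[Slo]{Slo} P. Slodowy, \emph{Simple Singularities and Simple Algebraic Groups}, Lecture Notes in Mathematics 815, Springer (1980).

\end{thebibliography}

\end{document}
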